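\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\pred}{\mathrm{pred}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\SA}{\mathrm{SA}}

\begin{document}

\title{Incongruity-sensitive access to arbitrary parses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A parse describes a string of length $n$ by $t$ phrases, each either written out or copied from elsewhere in the string. Cicalese et al.\ recently showed that, if no source overlaps a much longer phrase, then $O(t)$ words suffice to access the $q$th character in $O(h_q+\log_w\ell_q)$ time. Here $h_q$ is the number of copies we must follow, $\ell_q$ is the length of the longest repeated substring containing the character, and $w$ is the word size. We first prove that no condition on the sources is needed, and sharpen the time bound. We then remove the dependence on $h_q$: for any parse and any $\tau\ge2$, we support access in $O(\tau\log_\tau\ell_q)$ time using $O(t\log_\tau(n/t))$ words. In particular, an LZ77 parse with $z$ phrases admits $O((n/z)^\epsilon)$-time access in $O(z)$ words, and polylogarithmic-time access in $O(z+z\log(n/z)/\log\log n)$ words. These bounds come from a transformation of parses whose trade-off between size and height is optimal in the worst case. Polylogarithmic-time access in $O(z)$ words remains open.
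\end{abstract}

\section{Introduction}
\label{sec:introduction}

Random access is fairly well understood for strings compressed with grammars. A grammar of size $g$ for $S[1\dd n]$ can be stored in $O(g)$ words with $O(\log n)$-time access~\cite{BLRSSW15,GJL21}, and Duyster and Kociumaka~\cite{DK26}, building on Verbin and Yu's lower bound~\cite{VY13}, have determined the best trade-off between space and time for almost all parameters. Less is known about LZ77 parses~\cite{LZ76} and bidirectional macro schemes~\cite{SS82}, which can be a logarithmic factor smaller than any grammar~\cite{BGJLTZ26}. Linear space and polylogarithmic time have been achieved for restricted parses, such as LZ-End~\cite{KS22,BG26}, LZBE~\cite{SNYI26} and parses of bounded height~\cite{BFHMP24,LMN24}. For an LZ77 parse with $z$ phrases, however, the best space bound known to allow polylogarithmic-time access is still essentially $O(z\log(n/z))$ words~\cite{Ryt03,CLLPPSS05,BCGGKNOPT21,KNP23} (see~\cite{BG26} for a recent account).

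Cicalese et al.~\cite{CLGNPU26} proposed bounding the time to access $S[q]$ in terms of two properties of that character: its height $h_q$ in the parse, and the length $\ell_q$ of the longest repeated substring containing it. Their main theorem gives $O(t)$ space and $O(h_q+\log_w\ell_q)$ time for a parse with $t$ phrases, provided it is $w^{O(1)}$-\emph{contracting}, meaning that no source overlaps a phrase more than $w^{O(1)}$ times longer than itself. For other parses they must either increase the space to $O(t\log_w(n/t))$ or pay for a predecessor search at every copy they follow. In all cases the time is at least $h_q$, which can be polynomial in $n$. In this paper we address both limitations.

In Section~\ref{sec:prelims_parses} we fix our notation for parses. In Section~\ref{sec:parses} we show that \emph{every} parse with $t$ phrases can be stored in $O(t)$ words with $O(h_q+\log_w\ell_q)$-time access; the bound we prove is asymptotically smaller than this when $h_q+1=o(\log_w\ell_q)$. In Section~\ref{sec:prelims_shortcuts} we review a standard way of skipping copies. In Section~\ref{sec:heights} we use it to turn any parse into one with $O(t\log_\tau(n/t))$ phrases in which $S[q]$ has height $O(\tau\log_\tau\ell_q)$, for any $\tau\ge2$, without any height increasing. Together these results give, to our knowledge, the first polylogarithmic-time access to arbitrary LZ77 parses in $O(z\log n/\log\log n)$ words, and the first $O(n^\epsilon)$-time access in $O(z)$ words. They also give new trade-offs for suffix arrays. Our transformation matches a recent lower bound of Shibata and Fujie~\cite{SF26} on parses of bounded height. We do not settle whether $O(z)$ words allow polylogarithmic-time access by other means.

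\section{Preliminaries for parses}
\label{sec:prelims_parses}

Our definitions are those of~\cite{CLGNPU26}. We work on a word RAM with multiplication and division and with $w\ge\max(2,\log n)$ bits per word, and we assume a character fits in a word. Space is measured in words unless we say otherwise. Logarithms are binary by default, and inside asymptotic bounds $\log_d x$ stands for $\max(1,\log_d x)$. All query times are deterministic and worst-case; we do not try to optimize preprocessing times. All intervals consist of integers.

Let $S[1\dd n]$ be a string over an alphabet of size $\sigma\ge2$. A \emph{parse} of \emph{size} $t$ is a factorization $S=B_1\cdots B_t$ into non-empty \emph{phrases}, where $B_i$ occupies the positions $[x_i,x_{i+1})$ and $x_{t+1}=n+1$. An \emph{explicit} phrase has length $O(\log_\sigma n)$ and is stored verbatim in $O(1)$ words. A \emph{copied} phrase is stored as the starting position $y_i$ of another occurrence of $B_i$, its \emph{source}. Sources may lie on either side of their phrases and may overlap them. The parse is \emph{left-to-right} if always $y_i<x_i$, as in LZ77.

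For a position $q$ in $B_i$, let $f(q)=q+y_i-x_i$ if $B_i$ is copied and $f(q)=q$ if it is explicit, so that $S[f(q)]=S[q]$. We require every \emph{chain} $q,f(q),f^2(q),\ldots$ to reach an explicit phrase. The number of steps this takes is the \emph{height} $h_q$, and the height of the parse is $\max_q h_q$. Finally, $\ell_q$ is the length of the longest substring that covers position $q$ and occurs at least twice in $S$, or $1$ if there is none. A copied phrase containing $q$ has length at most $\ell_q$.

\section{Incongruity-sensitive access with arbitrary parses}
\label{sec:parses}

Cicalese et al.\ charge the cost of locating $f(q)$ to the decrease in length from the phrase containing $q$ to the phrase containing $f(q)$. These charges telescope only if lengths never increase much, which is why they need a contracting parse. We charge to a different quantity, the distance from the current position to a \emph{guide} that moves in parallel with it. This gives the following strengthening of~\cite[Thm.~6]{CLGNPU26}.

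\begin{theorem}
\label{thm:main}
Any parse of $S[1\dd n]$ with $t$ phrases can be stored in $O(t)$ words so that $S[q]$ is retrieved in time
\[
O\left((h_q+1)\log\left(2+\frac{\log_w\ell_q}{h_q+1}\right)\right)\ \subseteq\ O(h_q+\log_w\ell_q)\,.
\]
The same bound holds with $\ell_q$ replaced by the length of the phrase containing $q$.
\end{theorem}

For $w=\Theta(\log n)$, the worst case of this bound is optimal at two different heights. For constant height it is $O(\log\log n)$. This matches P\u{a}tra\c{s}cu and Thorup's~\cite{PT06} $\Omega(\log\log t)$ lower bound for linear-space coloured predecessor search on $t$ keys in $[1,t^2]$: the answers to all queries form a binary string with $O(t)$ runs, which has a parse of size $O(t)$ and height $2$ once we prepend $0^{t^2}1^{t^2}$. For height $\Theta(\log n/\log\log n)$ the bound is $O(\log n/\log\log n)$. This matches Verbin and Yu's~\cite{VY13} lower bound for space $g\log^{O(1)}n$, since a block tree of arity $\log n$ yields a parse of that size and height.

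We start with a predecessor structure that can use short hints. Let $X=\{x_1,\ldots,x_t\}$ and let $\pred(p)$ be the largest element of $X$ that is at most $p$. Let $\beta$ be the largest power of $2$ not exceeding $w$, and let $L$ be the smallest integer with $\beta^L>n$. Since $L\le1+\log n/\log\beta$ and $\log(L+1)=O(\log\beta)$, we have
\begin{equation}
\label{eq:pack}
(L+1)\,\lceil\log(L+1)\rceil=O(w)\,.
\end{equation}

\begin{definition}
The \emph{level} $\lambda(p)\in[0,L]$ of a position $p$ is the smallest integer $s\ge0$ such that $p-\pred(p)<\beta^s$.
\end{definition}

For $0\le s\le L$, an \emph{$s$-block} is an interval $[k\beta^s,(k+1)\beta^s)\subseteq[0,\beta^L)$. If $s\ge1$, its \emph{children} are the $\beta$ many $(s-1)$-blocks it contains. A block is \emph{occupied} if it meets $X$. The next lemma, proven in Appendix~\ref{app:blocks}, uses the known idea of storing a few bits for prefixes of the keys; compare~\cite{ABR01,BBV12} and~\cite[Appendix~B]{CLGNPU26}.

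\begin{lemma}
\label{lem:blocks}
With $O(t)$ words we can decide in constant time whether a given block is occupied. If it is, we can also report in constant time the smallest and largest $x_i$ it contains, with their indices, and the $\beta$-bit map of its occupied children, if it has children.
\end{lemma}

\begin{lemma}
\label{lem:hints}
With $O(t)$ words we can do the following for any position $p$:
\begin{enumerate}
\item[(i)] given $\lambda(p)$, find the phrase containing $p$ in $O(1)$ time;
\item[(ii)] compute $\lambda(p)$ in $O(\log(2+\lambda(p)))$ time;
\item[(iii)] given $s\in[\lambda(p),L]$, compute $\lambda(p)$ in $O(\log(2+s-\lambda(p)))$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $s$, let $Q$ be the $s$-block containing $p$ and let $Q^-$ be the one before it, if there is one. We have $\lambda(p)\le s$ if and only if $Q$ contains an element of $X$ that is at most $p$, or $Q^-$ contains one that exceeds $p-\beta^s$. Lemma~\ref{lem:blocks} lets us test this in constant time. Exponential search followed by binary search, going upwards from $0$ or downwards from the given bound, then proves (ii) and (iii).

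For (i), take $s=\lambda(p)$. If $s=0$ then $Q=\{p\}\subseteq X$ and we are done. If $Q$ contains no element of $X$ that is at most $p$, then $\pred(p)$ is the largest element of $X$ in $Q^-$. Otherwise $\pred(p)\in Q$, but $p-\pred(p)\ge\beta^{s-1}$, so $p$ and $\pred(p)$ lie in different children of $Q$. Thus $\pred(p)$ is the largest element of $X$ in the last occupied child to the left of the child containing $p$. We find that child with a mask and a most-significant-bit operation~\cite{FW93}.
\end{proof}

A level is much shorter than a pointer: by~\eqref{eq:pack}, $L$ levels fit in $O(1)$ words. We can therefore afford to follow the chain of each phrase's first position for $L$ steps, in constant time per step. A query uses such a chain as its guide. If a phrase boundary separates it from its guide, it finds a closer guide. If it outlasts its guide, it has made $L$ steps, and these pay for starting afresh.

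\begin{proof}[Proof of Theorem~\ref{thm:main}]
We store the parse, the structure of Lemma~\ref{lem:hints} and, for each $i$, the \emph{hints}
\[
\lambda(f(x_i)),\ \lambda(f^2(x_i)),\ \ldots,\ \lambda(f^L(x_i))
\]
packed into $O(1)$ words. This takes $O(t)$ words in total. We answer a query $q$ as follows.
\begin{enumerate}
\item Set $p\gets q$ and compute $\lambda(p)$ by Lemma~\ref{lem:hints}(ii).
\item Find the phrase $B_i$ containing $p$ by Lemma~\ref{lem:hints}(i). Set $s\gets\lambda(p)$, $u\gets x_i$ and $j\gets i$.
\item For $k=1,\ldots,L$:
\begin{enumerate}
\item if $B_j$ is explicit, return $B_j[p-x_j+1]$;
\item add $y_j-x_j$ to both $p$ and $u$;
\item use the $k$th hint of $x_i$ and Lemma~\ref{lem:hints}(i) to set $j$ to the index of the phrase containing $u$;
\item if $p\ge x_{j+1}$, compute $\lambda(p)$ by Lemma~\ref{lem:hints}(iii) with the bound $s$, and go to step~2.
\end{enumerate}
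\item Compute $\lambda(p)$ by Lemma~\ref{lem:hints}(ii) and go to step~2.
\end{enumerate}

At the start of iteration $k$ of step~3 we have $u=f^{k-1}(x_i)$, both $u$ and $p$ lie in $B_j$, and $0\le p-u<\beta^s$. Step~3(b) thus applies $f$ to both positions without changing their difference, and the hint used in step~3(c) is $\lambda(u)$. If $p<x_{j+1}$ in step~3(d), the invariant is restored. Otherwise $u<x_{j+1}\le p$, so $p-\pred(p)<p-u<\beta^s$ and $s$ is indeed an upper bound on $\lambda(p)$. Hence $p$ runs through the chain of $q$, the answer is correct, and step~3(b) is executed exactly $h_q$ times.

Each execution of step~2 starts a \emph{round}, whose level is the value given to $s$. Call a round \emph{broken} if it ends in step~3(d), and \emph{full} if it ends in step~4. Every round but the last executes step~3(b), so there are at most $H=h_q+1$ rounds, and everything except computing levels takes $O(H)$ time.

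There are at most $h_q/L$ full rounds. Each spends $O(L)$ time in step~4 and raises the level by at most $L$. In total, then, full rounds spend $O(h_q)$ time in step~4 and raise the level by at most $h_q$. A broken round lowers the level by some $\Delta\ge0$ and spends $O(\log(2+\Delta))$ time in step~3(d). Since levels are non-negative, these values $\Delta$ sum to at most $\lambda(q)+h_q$. Counting step~1 as one more search, with $\Delta=\lambda(q)$, we have at most $H$ searches whose values $\Delta$ sum to at most $2\lambda(q)+h_q$. By concavity they take time
\[
O\left(H\log\left(2+\frac{2\lambda(q)+h_q}{H}\right)\right)=O\left(H\log\left(2+\frac{\lambda(q)}{H}\right)\right).
\]
If $B$ is the phrase containing $q$, then $\lambda(q)=O(\log_w|B|)$. If $B$ is copied then $|B|\le\ell_q$, and if it is explicit then $|B|=O(w)$ and $\lambda(q)=O(1)$.
\end{proof}

Bannai et al.~\cite{BFHMP24} define smaller heights for left-to-right parses by using $f(q)=y_i+((q-x_i)\bmod(x_i-y_i))$, which leaves a self-overlapping phrase in one step. Theorem~\ref{thm:main} holds for those heights too. We add every $y_i$ to $X$ and run the algorithm on the intervals that $X$ now delimits, applying the new $f$ to $p$ and to $u$ in step~3(b). If this changes their difference, then some $v\in(u,p]$ has $f(v)=y_i$, where $B_i$ is the phrase containing them. For the last such $v$ we have $f(p)-y_i=p-v<\beta^s$. Hence $\lambda(f(p))\le s$, and we can end the round as a broken one.

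\section{Preliminaries for shortcuts}
\label{sec:prelims_shortcuts}

To reduce heights, we will redirect intervals to places further along their chains.

\begin{definition}
A \emph{shortcut} is a pair $(I,k)$, where $I$ is an interval and $k\ge1$, such that each of $I,f(I),\ldots,f^{k-1}(I)$ lies inside a single copied phrase.
\end{definition}

For such a pair, $f^k$ is a translation on $I$, the interval $f^k(I)$ is a valid source for $I$, and every position of $I$ loses exactly $k$ in height. Shortcuts can be restricted to subintervals. They can also be composed: if $(I,k)$ and $(I',k')$ are shortcuts and $f^k(I)\subseteq I'$, then $(I,k+k')$ is a shortcut.

The \emph{margin} of a position $p$ in a copied phrase $B_i$ is $\mu(p)=\min(p-x_i+1,\,x_{i+1}-p)$, and positions in explicit phrases have margin $0$. We write $N_r=\{p:\mu(p)\le r\}$, so $N_0$ is the set of explicit positions. The following observation is standard; it is used, for example, in~\cite{KP18,KS22,CLGNPU26}.

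\begin{lemma}
\label{lem:shortcut}
For every interval $I$ of length at most $r$ inside a copied phrase, there is a shortcut $(I,k)$ with $f^k(I)\subseteq N_r$. If $|I|=1$, there is one with $f^k(I)\subseteq N_0$.
\end{lemma}

\begin{proof}
Take the largest $k$ such that $(I,k)$ is a shortcut, which exists because heights are finite. Then $f^k(I)$ either lies inside an explicit phrase or meets at least two phrases. The second case is impossible if $|I|=1$. In that case each position of $f^k(I)$ is at distance less than $r$ from another phrase, so its margin is at most $r$.
\end{proof}

\section{Incongruity-sensitive access regardless of height}
\label{sec:heights}

Block trees~\cite{BCGGKNOPT21} and the structures of Kempa and Prezza~\cite{KP18} divide margins by $\tau$ in one step, using $O(t\tau)$ shortcuts. We show that they can instead be divided by $\tau$ in $O(\tau)$ steps, using only $O(t)$ shortcuts. This yields the following result.

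\begin{theorem}
\label{thm:heights}
From any parse of $S[1\dd n]$ with $t$ phrases and any integer $\tau\ge2$, we can obtain a parse with $O(t\log_\tau(n/t))$ phrases whose heights $h'_q$ satisfy
\[
h'_q\le h_q\qquad\text{and}\qquad h'_q=O\bigl(\tau\log_\tau\min(\ell_q,n/t)\bigr)\,.
\]
The explicit phrases are unchanged, and each new copied phrase is a shortcut of the original parse and has length at most $\lceil n/t\rceil$. In particular, a left-to-right parse remains left-to-right.
\end{theorem}

For comparison, the conversion in~\cite[Lemma~11]{CLGNPU26} has the same size, but guarantees about heights only that $h'_q\le h_q$.

The idea is to sample chains, as is done for LZ-End in~\cite{KS22,BG26}, but to store samples at only one scale in every factor of $\tau$. The set $N_{\tau r}$ has room for only $O(t\tau)$ copied positions that are more than $r$ apart, and nearby positions move in parallel until they approach a boundary. Hence $O(t)$ samples catch every chain that visits $\tau$ well-separated positions. The other chains return close to where they have been, and we will show that they can do so in only $O(t)$ ways.

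\begin{lemma}
\label{lem:level}
For any integers $r\ge1$ and $\tau\ge2$, we can partition $N_{\tau r}\setminus N_0$ into $O(t)$ intervals and give each one a shortcut so that the resulting map $F$ has the following properties: it takes $N_{\tau r}\setminus N_0$ into $N_{\tau r}$, and every position of $N_{\tau r}$ reaches $N_r$ after at most $3\tau+1$ applications of $F$.
\end{lemma}

\begin{proof}
Partition $N_{\tau r}\setminus N_0$ into $m\le2t$ intervals, each inside one phrase and of length at most $\tau r$, and call them \emph{pieces}. Lemma~\ref{lem:shortcut} gives each piece a shortcut into $N_{\tau r}$. Let $g$ be the map defined by these shortcuts, and let $\sh(P)$ be the amount by which $g$ translates the piece $P$. Since $g$ decreases heights, iterating it never brings a position back to itself.

For a word $W=P_0\cdots P_{c-1}$ whose letters are pieces, let $\sh(W)=\sum_k\sh(P_k)$. A position $p$ \emph{follows} $W$ if $g^k(p)\in P_k$ for all $0\le k<c$. The positions that follow $W$ form the interval
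\begin{equation}
\label{eq:J}
J_W=\bigcap_{k=0}^{c-1}\bigl(P_k-\sh(P_0\cdots P_{k-1})\bigr)\,,
\end{equation}
which $g^c$ translates by $\sh(W)$.

\paragraph{Choosing tracks}
A \emph{track} is a sequence $v,g(v),\ldots,g^{\tau-1}(v)$ of positions in pieces, any two of which differ by more than $r$. We choose a maximal family of tracks such that positions from different tracks also differ by more than $r$. A piece contains at most $\tau$ positions that pairwise differ by more than $r$, so we choose at most $m$ tracks. By maximality, every track has a position within distance $r$ of a position of a chosen track.

\paragraph{Choosing loops}
A non-empty word $W$ is a \emph{loop} if some position follows $WW$, $|\sh(W)|\le r$, and $|\sh(U)|>r$ for every non-empty proper substring $U$ of $W$. A loop has $\sh(W)\ne0$, since no position returns to itself. No loop is a proper prefix of another, so the intervals $J_W$ of distinct loops are disjoint. From each class of loops that are rotations of one another, we choose one.

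We claim that at most $2m$ loops are chosen. Consider a chosen loop $W=P_0\cdots P_{c-1}$ with $\delta=\sh(W)>0$, and let $a=\min J_W$. Some position $v$ follows $WW$, so $v$ and $v+\delta$ both belong to $J_W$. Since $a\le a+\delta\le v+\delta$, we have $a+\delta\in J_W$, and so $a$ follows $WW$ too. By~\eqref{eq:J} there is a $k$ with $g^k(a)=\min P_k$. Thus the first position of $P_k$ follows the rotation $V=P_k\cdots P_{c-1}P_0\cdots P_{k-1}$, and we charge $W$ to $P_k$.

Suppose another chosen loop $W'$ with positive shift is charged to the same piece, through a rotation $V'$. The same position follows $V$ and $V'$, and $V\ne V'$ because $W$ and $W'$ are in different classes. We may therefore assume that $V'=VU$ with $U$ non-empty. Both $\sh(V)$ and $\sh(V')$ lie in $[1,r]$, so $|\sh(U)|<r$. Now $W'$ is a rotation of $VU$, and a rotation cuts through at most one of $V$ and $U$. The other is a proper substring of $W'$ whose shift is at most $r$ in absolute value, which is a contradiction. Hence at most $m$ chosen loops have positive shift. The same argument with last positions applies to negative shifts, and the claim follows.

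\paragraph{Defining $F$}
Let the set $E$ of \emph{exits} be the union of the following $O(t)$ intervals, each of which lies inside a piece and has length at most $2r+1$:
\begin{enumerate}
\item the first $r$ and the last $r$ positions of each piece;
\item for each chosen track, with last position $v$, the positions in $v$'s piece within distance $r$ of $v$;
\item for each chosen loop $W$, the first $2r$ and the last $2r$ positions of $J_W$.
\end{enumerate}
(When an interval has fewer positions than we ask for, we take all of it.) We cut the pieces at the ends of all these intervals and at the ends of $J_W$ for each chosen loop $W$. We then cut each fragment inside $E$ into at most three parts of length at most $r$. This leaves $O(t)$ intervals, on which we define $F$ as follows.

An interval inside $E$ receives a shortcut into $N_r$, by Lemma~\ref{lem:shortcut}. On an interval inside $J_W\setminus E$, for a chosen loop $W$, we set $F=g^{e|W|}$ with $e=\lceil r/|\sh(W)|\rceil$. Since $r\le e|\sh(W)|<2r$ and we are outside the first and last $2r$ positions of $J_W$, the interval stays inside $J_W$ after each of the $e$ trips around $W$. Therefore $F$ is a composition of shortcuts there, and it moves positions by at least $r$ within $J_W$. On all other intervals we set $F=g$. In every case the image lies in $N_{\tau r}$.

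\paragraph{Reaching $N_r$}
Let $D$ be the union of $N_0$, $E$ and the intervals $J_W$ of the chosen loops. We claim that every $p\in N_{\tau r}$ reaches $D$ after at most $2\tau$ applications of $g$. Suppose not. Then the positions $p_j=g^j(p)$ for $0\le j\le2\tau$ all lie in pieces and outside $E$. In particular, $[p_j-r,p_j+r]$ lies inside the piece containing $p_j$. By induction on $k$ we obtain:
\begin{quote}
$(*)$\quad if $|v-p_j|\le r$ and $j+k\le2\tau$, then $g^k(v)$ is in the same piece as $p_{j+k}$, and $g^k(v)-p_{j+k}=v-p_j$.
\end{quote}

First suppose $p_0,\ldots,p_{\tau-1}$ is a track. Then $|v_i-p_j|\le r$ for some $i,j<\tau$ and some chosen track $v_0,\ldots,v_{\tau-1}$. By $(*)$, the position $p_{j+\tau-1-i}$ is in the same piece as $v_{\tau-1}$ and within distance $r$ of it. So it belongs to $E$, a contradiction.

Otherwise, take $j<j'<\tau$ with $|p_j-p_{j'}|\le r$ and $j'-j$ as small as possible, and let $W$ be the word of the pieces containing $p_j,\ldots,p_{j'-1}$. Then $|\sh(W)|\le r$, and by minimality every non-empty proper substring of $W$ has shift greater than $r$ in absolute value. By $(*)$, $p_{j'}$ also follows $W$, so $p_j$ follows $WW$ and $W$ is a loop. The chosen rotation $W^*$ of $W$ occurs in $WW$ at some offset $i<|W|$. Thus $p_{j+i}\in J_{W^*}\subseteq D$, again a contradiction.

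Since $F=g$ outside $D$, at most $2\tau$ applications of $F$ take $p$ into $D$. If we are then in some $J_W\setminus E$, each further application moves us by at least $r$ in a fixed direction within $J_W$, until we reach $E$. As $|J_W|\le\tau r$, this takes at most $\tau$ applications. One more takes us from $E$ into $N_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heights}]
We first cut the copied phrases so that none is longer than $\lceil n/t\rceil$. This at most doubles their number and does not change $f$. Margins now refer to the cut parse, so $\mu(q)\le\min(\ell_q,\lceil n/t\rceil)$. In particular, $N_{\tau^K}=[1,n]$ for $K=\lceil\log_\tau\lceil n/t\rceil\rceil$.

For $1\le s\le K$, let $F_s$ be the map of Lemma~\ref{lem:level} for $r=\tau^{s-1}$. We define a new map $f'$ to equal $F_s$ on $N_{\tau^s}\setminus N_{\tau^{s-1}}$. Each of the $O(t)$ positions in $N_1\setminus N_0$ receives its own shortcut into $N_0$, by Lemma~\ref{lem:shortcut}, and we keep the explicit phrases. The set $N_{\tau^s}\setminus N_{\tau^{s-1}}$ consists of $O(t)$ disjoint intervals, and $F_s$ consists of $O(t)$ shortcuts on disjoint intervals. Their intersections are therefore $O(t)$ shortcuts, which we make into phrases. The total number of phrases is $O(t(K+1))$.

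Each application of $f'$ makes at least one step along the original chain. So the new parse is valid and $h'_q\le h_q$. Since $F_s$ never leaves $N_{\tau^s}$, the chain of $f'$ starting in $N_{\tau^s}$ agrees with that of $F_s$ until it enters $N_{\tau^{s-1}}$, which takes at most $3\tau+1$ steps. Hence $h'_q\le1+(3\tau+1)\lceil\log_\tau\mu(q)\rceil$ for every copied position $q$.
\end{proof}

Applying Theorem~\ref{thm:main} to the new parse gives a single structure with all of the following time bounds.

\begin{corollary}
\label{cor:tradeoff}
Let $S[1\dd n]$ have a parse with $t$ phrases and heights $h_q$, and let $\tau\ge2$ be an integer. With $O(t\log_\tau(n/t))$ words we can retrieve $S[q]$ in time
\[
O\bigl(\min\{\,h_q+\log_w\ell_q,\ \ \tau\log_\tau\ell_q,\ \ \tau\log_\tau(n/t)\,\}\bigr)\,.
\]
\end{corollary}

\begin{proof}
Let $\ell=\min(\ell_q,\lceil n/t\rceil)$. The new phrase containing $q$ is either explicit or of length at most $\ell$, so the time is $O(h'_q+\log_w\ell)$. Now use the two bounds on $h'_q$, and $\log_w\ell=O(\tau\log_\tau\ell)$.
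\end{proof}

Choosing $\tau$ close to $(n/b)^\epsilon$, $w^\epsilon$ or $\log^\epsilon n$ gives the next result. Its second part improves~\cite[Cor.~12]{CLGNPU26}, which takes the same space and $O(h_q+\log_w\ell_q)$ time. The space in its third part cannot be guaranteed by storing a grammar, since grammars can require $\Omega(z\log n)$ rules~\cite{BGJLTZ26}.

\begin{corollary}
\label{cor:lz}
Let $S[1\dd n]$ have an LZ77 parse or a bidirectional macro scheme with $b$ phrases, and let $\epsilon>0$ be a constant. We can retrieve $S[q]$
\begin{enumerate}
\item[(i)] in $O(\min\{h_q+\log_w\ell_q,\,(n/b)^\epsilon\})$ time, using $O(b)$ words;
\item[(ii)] in $O(\min\{h_q+\log_w\ell_q,\,w^\epsilon\log_w\ell_q\})$ time, using $O(b\log_w(n/b))$ words;
\item[(iii)] in $O(\log^\epsilon n\cdot\log\ell_q)$ time, using $O(b+b\log(n/b)/\log\log n)$ words.
\end{enumerate}
\end{corollary}

Our structure can also report the original height $h_q$ in the same time. We store with each new phrase the exponent $k$ of its shortcut, and add these exponents along the new chain. This extends to every $\tau$ the $O(\rho\log(n/\rho))$-word, $O(\log(n/\rho))$-time suffix array of Gagie et al.~\cite{GNP20}, where $\rho$ is the number of runs in the Burrows--Wheeler transform.

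\begin{corollary}
\label{cor:sa}
Let $S[1\dd n]$ end with a unique smallest character, and let its Burrows--Wheeler transform have $\rho$ runs. For any integer $\tau\ge2$, with $O(\rho\log_\tau(n/\rho))$ words we can retrieve any entry of its suffix array $\SA$, or of the inverse of $\SA$, in $O(\tau\log_\tau(n/\rho))$ time.
\end{corollary}

\begin{proof}
The map $\mathrm{LF}$, defined by $\SA[\mathrm{LF}(i)]=\SA[i]-1$ when $\SA[i]>1$, is a translation on each run. Making the index $i$ with $\SA[i]=1$ explicit turns $\mathrm{LF}$ into the map $f$ of a parse of $0^n$, with $O(\rho)$ phrases and $h_i=\SA[i]-1$. Similarly, the map $\phi(\SA[i])=\SA[i-1]$ is a translation on each of $O(\rho)$ intervals~\cite{GNP20}. Making position $n=\SA[1]$ explicit gives a parse with $h_p=\SA^{-1}[p]-1$. We apply Corollary~\ref{cor:tradeoff} to both parses and report heights.
\end{proof}

One would like to improve Theorem~\ref{thm:heights} to $O(t)$ phrases and polylogarithmic height, as is possible for grammars~\cite{GJL21}. Shibata and Fujie~\cite[Thm.~24]{SF26} have ruled this out for left-to-right parses. They show, in particular, that polylogarithmic height can require $\Omega(z\log n/\log\log n)$ phrases, and Theorem~\ref{thm:heights} supplies the matching upper bound. Since our parses may be bidirectional, in Appendix~\ref{app:lower} we prove a lower bound in that setting, using a variant of their strings. With $t=\Theta(C)$ and $n/t=\Theta(M)$, it shows that the trade-off of Theorem~\ref{thm:heights} is optimal up to constant factors in the size and the height.

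\begin{proposition}
\label{prop:lower}
There is a constant $c>0$ with the following property. Let $M\ge4$ be a power of $2$ and let $C\ge2M$ be a multiple of $M$. Then some string of length $n=CM$ has a left-to-right parse with at most $4C$ phrases, while for every integer $\tau\in[4,M]$ each of its parses with at most $c\,C\log_\tau M$ phrases has height $\Omega(\tau\log_\tau M)$.
\end{proposition}

Proposition~\ref{prop:lower} concerns parses, not general data structures. It leaves open whether $O(z)$ words allow access in polylogarithmic time, or even in $n^{o(1)}$ time~\cite{DK26}. We also do not know whether the logarithmic factor in Theorem~\ref{thm:main} is needed for heights between constant and $\log n/\log\log n$.

\appendix

\section{Proof of Lemma~\ref{lem:blocks}}
\label{app:blocks}

We use two known tools for a static set of $m$ keys from a universe of size $U=2^{O(w)}$. The first is a dictionary with $O(m)$ words and constant worst-case lookup time~\cite{FKS84}. The second is a bijection from the keys to $[1,m]$ that takes $O(m+\log\log U)$ bits and can be evaluated in constant time~\cite{HT01}. On other arguments the bijection may return anything. We identify an $s$-block by $s$ and its first position.

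\begin{proof}
The occupied blocks form a tree with $t$ leaves and at most $t(L+1)$ nodes. Call a node \emph{branching} if it has at least two occupied children, and a \emph{head} if it is the root or an occupied child of a branching node. There are fewer than $t$ branching nodes and fewer than $2t$ heads. In one dictionary we store, for each head, the indices of the smallest and largest $x_i$ it contains. In another we store, for each branching node, the map of its occupied children. These take $O(t)$ words.

For an occupied block $Q$, let $Q^*$ be the smallest head containing $Q$. An occupied block that is not a head is the only occupied child of its parent, so $Q^*\cap X=Q\cap X$. We build the bijection on all occupied blocks and use it to index a packed array, whose entry for $Q$ is the value $s^*$ such that $Q^*$ is an $s^*$-block. This takes $O(t(L+1)\log(L+1)+w)$ bits, which is $O(t)$ words by~\eqref{eq:pack}.

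Given an $s$-block $Q$, we evaluate the bijection and read $s^*$. We then check that $s\le s^*\le L$, that the $s^*$-block containing $Q$ is a head, and that the smallest $x_i$ in that head belongs to $Q$. If the evaluation exceeds its time bound or its range, or if a check fails, we report that $Q$ is not occupied. An occupied block passes all the checks, and a block that passes the last check is occupied. In that case $s^*$ is the value stored for $Q$, so the head is $Q^*$ and gives us the smallest and largest $x_i$ in $Q$. If $Q$ is branching, we look up its map. Otherwise, if it has children, its only occupied child is the one containing those elements.
\end{proof}

\section{Proof of Proposition~\ref{prop:lower}}
\label{app:lower}

The bit-reversal strings below, and the idea of bounding a phrase's length by the distance to its source, are due to Shibata and Fujie~\cite{SF26}. Our version of the strings is close to that of Bille et al.~\cite{BGJLTZ26}.

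\begin{proof}
Let $\rev$ reverse the $\log M$ bits of an integer in $[0,M)$. We write the string as $M$ consecutive rows of $C$ columns, both numbered from $0$. The character in row $j$ and column $i$ is the pair $(i,0)$ if $j<\rev(i\bmod M)$, and $(i,1)$ otherwise. Each row after the first differs from the previous one in $C/M$ columns. This gives a left-to-right parse with at most $C+M(2C/M+1)\le4C$ phrases.

Now consider any parse. The alphabet has size at least $C>\sqrt n$, so explicit phrases have constant length. We split them into single characters, which changes the size by a constant factor, and let $t'$ be the resulting size. Equal characters lie in the same column, so $f$ moves each copied position $p$ up or down its column by some number $d(p)\ge1$ of rows, which is constant on each phrase. For explicit $p$ we set $d(p)=M$.

Consider the part of a copied phrase that lies in one row. This row and the row of its source are $j$ and $j+d$, in some order. The part cannot contain a column $i$ with $\rev(i\bmod M)\in(j,j+d]$. That range contains an aligned interval of length $2^e>d/4$, and the columns that $\rev$ sends to this interval form a residue class modulo $M/2^e$. So the part has fewer than $M/2^e<4M/d$ characters, and it is not a whole row. The phrase thus meets at most two rows and has length less than $8M/d$. It follows that $\sum_p d(p)\le8Mt'$.

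Let $A=\lfloor\log_\tau M\rfloor$. For a position $q$ and $1\le a\le A$, define
\[
Y_a(q)=\sum_p\min\{1,\,d(p)/\tau^a\}\,,
\]
where $p$ ranges over the positions in $q$'s column that are at most $\tau^a$ rows from $q$ and have $d(p)\ge\tau^{a-1}$. For fixed $a$, each $p$ is counted for at most $3\tau^a$ positions $q$. Hence
\[
\sum_q\sum_{a=1}^A Y_a(q)\ \le\ 3\sum_p\ \sum_{a\,:\,\tau^{a-1}\le d(p)}\min\{\tau^a,d(p)\}\ \le\ 9\sum_p d(p)\ \le\ 72Mt'\,.
\]
Suppose $t'\le CA/576$, which holds if $c$ is small enough. Then some $q$ has $\sum_a Y_a(q)\le A/8$, and so $Y_a(q)\le1/4$ for at least $A/2$ values of $a$.

Fix such an $a$. There is no explicit position within $\tau^a$ rows of $q$ in its column, since it would contribute $1$ to $Y_a(q)$. Let $k_a$ be the smallest $k$ such that $f^k(q)$ is more than $\tau^a$ rows from $q$, and define $k_{a-1}\le k_a$ likewise. Steps $k_{a-1},\ldots,k_a$ of the chain start at distinct positions within $\tau^a$ rows of $q$, and together they cover at least $\tau^a-\tau^{a-1}$ rows. Those of length at least $\tau^{a-1}$ cover at most $\tau^a/4$ rows, because $Y_a(q)\le1/4$. The remaining steps, each shorter than $\tau^{a-1}$, must therefore number at least $3\tau/4-1$. Thus $k_a-k_{a-1}\ge3\tau/4-2\ge\tau/4$. The ranges $(k_{a-1},k_a]$ are disjoint for different $a$, so $h_q\ge A\tau/8$.
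\end{proof}

\end{document}
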